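# Online Edge Coloring is (Nearly) as Easy as Greedy

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bar-Noy, Motwani and Naor (IPL'92) conjectured that $(1+o(1))\Delta$ colors suffice for online edge coloring of $n$-vertex graphs of known maximum degree $\Delta=\omega(\log n)$. Blikstad, Svensson, Vintan and Wajc (STOC'24) proved this under adversarial edge arrivals. We give a short proof from first principles. Our algorithm is a weighted form of randomized greedy, and we show that with high probability it never runs out of colors on a palette of size $\Delta+O(\Delta^{2/3}\log^{1/3}n)$. This slightly improves the original bound. There is no reduction to matching, no division into phases and no backup palette. The only probabilistic tools are the inequalities of Markov and Cauchy–Schwarz.

## 1 Introduction

In online edge coloring, the edges of a graph of maximum degree $\Delta$ are presented one by one. Each must be given a permanent color at once, different from the colors of the edges it touches. Offline, $\Delta+1$ colors are enough [Viz64]. Online, the greedy algorithm uses up to $2\Delta-1$. Bar-Noy, Motwani and Naor showed that this cannot be improved when $\Delta$ is very small compared to $n$, and predicted that the gap disappears for larger degrees.

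**Conjecture 1.1** ([BMN92]). *If the maximum degree $\Delta=\omega(\log n)$ is known in advance, then a randomized online algorithm can color the edges with $(1+o(1))\Delta$ colors.*

Blikstad, Svensson, Vintan and Wajc settled the conjecture [BSVW24b, Theorems 1.2 and 4.11], using
$$\Delta+O\big(\Delta^{3/4}\log^{1/2}\Delta+\Delta^{2/3}\log^{1/3}n\big)$$
colors with high probability. Their proof has two layers. The inner layer is an online matching algorithm, analyzed by bounding the step size and observed variance of a martingale and applying Freedman's inequality. The outer layer sharpens a reduction of [CPW19], which peels off matchings in phases and colors the remainder greedily.

The same authors later gave a direct coloring algorithm [BSVW25], which also withstands adaptive adversaries and uses $\Delta+O(\Delta^{15/16}\log^{1/16}n)$ colors. It caps its sampling probabilities and sends some edges to a backup palette. The analysis must then bound the number of capped colors, the drift they cause, and the degree of the backup graph.

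**Our Main Result.** We reprove the theorem of [BSVW24b] without any of these components, and with the first of its two error terms removed.

**Theorem 1.2** (See exact bounds in Theorem 4.4). *There is an online algorithm that, with high probability, edge-colors any $n$-vertex graph of known maximum degree $\Delta$ with $\Delta+O(\Delta^{2/3}\log^{1/3}n)$ colors. For $\Delta=\omega(\log n)$, this is $(1+o(1))\Delta$ colors.*

**Techniques overview.** Every vertex keeps a weight for every color. The weight drops to zero when the color is used, and otherwise grows just enough to preserve its expectation. These weights come from [BSVW24b], as does the observation that a vertex's weight is controlled by a sum of its neighbors' weights. Sampling from the whole palette and updating all colors at once comes from [BSVW25]. We make two changes.

First, we normalize. An edge draws its color with probability *proportional* to the product of its endpoints' weights. This is a valid distribution whenever any color is available, so no edge has to be set aside.

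Second, we prove concentration by following products of the form $\prod_i(1+\lambda X_i)$. The known obstacle is that an edge joining two neighbors of a vertex correlates their weights positively. However, an edge has only two endpoints, so it changes at most two of these weights. By Cauchy–Schwarz, the *square root* of the product is then a supermartingale, whatever the correlation. This adapts to martingales the idea behind Finner's inequality [Fin92] and the tail bounds for read-$k$ families [GLSS15, DLLSV23]. It replaces both the variance computation and Freedman's inequality.

**Secondary Results and Extensions.** In Appendix A, the same argument gives the online list edge coloring theorem and the online matching theorem of [BSVW24b], again with smaller error terms. Neither is used for Theorem 1.2.

### 1.1 Related Work

Before its resolution, Conjecture 1.1 was proved for random-order arrivals [BGW21] and for one-sided vertex arrivals in bipartite graphs [CPW19]. In the latter model, a short argument of [BSVW24a] gives $\Delta+O(\Delta^{2/3}\log^{1/3}n)$ colors. Theorem 1.2 matches that bound for general graphs and edge arrivals, where greedy was first beaten by [KLSST22].

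Unweighted randomized greedy was proposed in [BMN92], and was shown to succeed on dense graphs and under random order in [DGS25]. The notes [Gup25] explain the martingale approach in the setting of matchings, and [BMV26] carries the algorithm of [BSVW25] over to distributed computing. Finally, [BSVW25] goes beyond the conjecture, with a deterministic algorithm for $\Delta=\omega(\log n)$ and a randomized one for $\Delta=\omega(\sqrt{\log n})$. We do not reprove those two results.

## 2 Preliminaries

**Problem definition and notation.** The model is that of [BSVW24b]. An oblivious adversary fixes a simple $n$-vertex graph of maximum degree $\Delta\ge1$, together with the order of its edges. When a vertex $v$ is under discussion, we list its edges in order of arrival as $e_1=vu_1,\ e_2=vu_2,\dots$. Since the graph is simple, the $u_i$ are distinct.

**Martingales.** A random process is a *supermartingale* if, given the past, its next value is in expectation at most its current one. Its expected final value is then at most its initial value. We turn such bounds into tail bounds by the usual Chernoff calculation. The next lemma bounds the upper tail when $s>\mu$ and the lower tail when $s<\mu$.

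**Lemma 2.1.** *Let $X_1,\dots,X_N\in[0,B]$ be random variables with sum $S$. Let $\mu,s\in[0,k]$ and $\lambda:=(s-\mu)/(2Bk)$. If $\mathbb E\prod_i\sqrt{1+\lambda X_i}\le \exp(\lambda\mu/2)$, then*
$$\Pr[\lambda S\ge\lambda s]\le\exp\left(-\frac{(s-\mu)^2}{8Bk}\right).$$

*Proof.* We have $|\lambda|B\le1/2$, and $\ln(1+z)\ge z-z^2$ for $|z|\le1/2$. So $\lambda S\ge\lambda s$ implies
$$\sum_i\ln(1+\lambda X_i)\ \ge\ (1-\lambda B)\lambda S\ \ge\ (1-\lambda B)\lambda s\ \ge\ \lambda s-\lambda^2Bk\ =\ \lambda\mu+\frac{(s-\mu)^2}{4Bk}.$$
Halve, exponentiate, and apply Markov's inequality. ∎

## 3 Online Coloring Algorithm

### 3.1 Our Algorithm

The palette is $\{1,\dots,k\}$, where $k:=\Delta+2q$ for a positive integer $q$ chosen in Theorem 4.4.

> **Algorithm 1** (WeightedRandomGreedy).
>
> *Initialization:* $W_v(c)\gets1$ for every vertex $v$ and color $c$.
>
> *When edge $e=uv$ arrives:*
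>
> - Let $Z_e:=\sum_c W_u(c)W_v(c)$. If $Z_e=0$, fail.
> - Draw the color of $e$ from the distribution $p_e(c):=W_u(c)W_v(c)/Z_e$.
> - For the drawn color $c$, set $W_u(c)$ and $W_v(c)$ to $0$. For every other color $c$, divide $W_u(c)$ and $W_v(c)$ by $1-p_e(c)$.

A color that is not drawn has $p_e(c)<1$, so the update is well defined. Moreover, $W_v(c)>0$ exactly when $c$ is unused at $v$. Hence the coloring is proper, and the algorithm fails only if no color is free at both ends of the arriving edge.

We write $W_v^e(c)$ for the weight when $e$ arrives, before the update. If $e=uv$ has $Z_e>0$ and $W^e_v(c)>0$, then the definition of $p_e(c)$ gives
$$\frac{1-p_e(c)}{W^e_v(c)}=\frac1{W^e_v(c)}-\frac{W^e_u(c)}{Z_e}.\tag{1}$$
Unless $c$ is drawn, the left-hand side is the new value of $1/W_v(c)$.

### 3.2 The Analysis-Friendly Process

For the analysis, we stop the algorithm before any weight can become large. For $1\le j\le\Delta$, let
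$$r_j:=k-q-j,\qquad\text{so that } q\le r_j\le k.$$
Call an arriving edge $e$ *safe* if $Z_e>0$ and, for each endpoint $v$ and each color $c$,
$$W_v^e(c)\le(1-p_e(c))\cdot\frac{k}{r_j},\qquad\text{where $e$ is the $j$-th edge of $v$.}\tag{2}$$
The *stopped process* follows Algorithm 1 until the first unsafe edge arrives. It processes neither that edge nor any later one. The weights then stay fixed, and $W^e_v(c)$ and $Z_e$ for later edges are computed from these fixed weights.

From now on, all variables refer to the stopped process. If it finds every edge safe, then Algorithm 1 colors the whole graph.

**Observation 3.1.** *In the stopped process:*

1. *While $v$ has received at most $j$ edges, $W_v(c)\le k/r_j$. In particular, no weight ever exceeds $k/q$.*
2. *Every processed edge $e$ has $p_e(c)<1$ for all $c$, and every step preserves the conditional expectation of every weight.*

*Proof.* The first item follows from (2), since $1\le k/r_1\le\dots\le k/r_\Delta=k/q$. For the second, $p_e(c)=1$ would force $W_v^e(c)>0$ and so violate (2). An updated weight is therefore multiplied by $1/(1-p_e(c))$ with probability $1-p_e(c)$, and by $0$ otherwise. ∎

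**Analysis: Intuition and Overview.** Each weight has mean $1$, and we expect $Z_e\approx k$. By (1), an unused color should then have $1/W_v(c)\approx1-j/k$ after $j$ edges at $v$. Safety asks only for $1/W_v(c)\ge 1-(j+q)/k$. So two estimates suffice: the denominators $Z_e$ in (1) are not too small, and the numerators $W^e_u(c)$ are not too large in total.

## 4 Analysis of the Online Coloring Algorithm

**Choice of error terms.** The weights of $v$ grow as its edges arrive, so we allow its later edges a larger relative error in $Z_e$. Let
$$\delta_j:=\frac{q}{4\sqrt{k\,r_j}}.$$
The $r_j$ are distinct integers in $[q,k]$, and $\sum_{r=1}^k r^{-1/2}\le2\sqrt k$. Hence
$$\delta_j\le1\qquad\text{and}\qquad\sum_{j=1}^{\Delta}\delta_j\le\frac q2.\tag{3}$$

### 4.1 A Sufficient Condition for Success

**Lemma 4.1.** *All edges are safe if the following hold for every vertex $v$, index $j\le\deg(v)$ and color $c$:*
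$$Z_{e_j}\ge\frac{k}{1+\delta_j},\tag{A}$$
$$\sum_{i\le j}(1+\delta_i)\,W^{e_i}_{u_i}(c)\le j+q.\tag{B}$$

*Proof.* Suppose inductively that all edges before $e$ are safe. By (A), $Z_e>0$. Fix a color $c$ and an endpoint $v$, with $e=e_j$. If $W_v^e(c)=0$, then (2) is immediate. Otherwise none of $e_1,\dots,e_{j-1}$ drew $c$, and (1) telescopes:
$$\frac{1-p_e(c)}{W_v^e(c)}\ =\ 1-\sum_{i\le j}\frac{W^{e_i}_{u_i}(c)}{Z_{e_i}}\ \overset{\text{(A)}}{\ge}\ 1-\frac1k\sum_{i\le j}(1+\delta_i)W^{e_i}_{u_i}(c)\ \overset{\text{(B)}}{\ge}\ \frac{r_j}{k}.$$
This is (2). ∎

### 4.2 Our Two Supermartingales

Fix $v$ and $j$. Condition (A) concerns a sum over colors. Its terms move in a negatively correlated way, because an edge draws only one color (compare the zero-one lemma of [DR98]).

**Lemma 4.2.** *Condition (A) fails with probability at most $\exp(-q^3/(512k^2))$.*

*Proof.* Follow the products $X_c:=W_{u_j}(c)W_v(c)$ until $e_j$ arrives, when their sum is $Z_{e_j}$. They start at $1$ and, by Observation 3.1, never exceed $B:=k^2/(qr_j)$. Take $\mu:=k$ and $s:=k/(1+\delta_j)$ in Lemma 2.1, so that $-1/2\le\lambda B<0$. We claim that
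$$\Phi:=\prod_c(1+\lambda X_c)$$
is a supermartingale.

Condition on the past, and suppose that an earlier edge $f$ meeting $e_j$ is now processed; no other step affects $\Phi$. Write $p_c:=p_f(c)$. As the graph is simple, $f$ contains exactly one of $u_j$ and $v$. So the factor of $\Phi$ indexed by $c$ becomes $1$ if $c$ is drawn, and otherwise becomes
$$a_c:=1+\frac{\lambda X_c}{1-p_c}\in[\tfrac12,1].$$
Using $1+\sum_c y_c\le\prod_c(1+y_c)$ for $y_c\ge0$, the expected new value of $\Phi$ is
$$\Big(\prod_c a_c\Big)\sum_c\frac{p_c}{a_c}\ =\ \Big(\prod_c a_c\Big)\Big(1+\sum_c p_c\big(\tfrac1{a_c}-1\big)\Big)\ \le\ \prod_c\big(p_c+(1-p_c)a_c\big)\ =\ \Phi.$$
This proves the claim.

When $e_j$ arrives, we thus have $\mathbb E\sqrt\Phi\le\sqrt{\mathbb E\,\Phi}\le(1+\lambda)^{k/2}\le\exp(\lambda\mu/2)$, and Lemma 2.1 applies. Since $\mu-s\ge k\delta_j/2$, we get
$$\frac{(s-\mu)^2}{8Bk}\ \ge\ \frac{\delta_j^2\,q\,r_j}{32k}\ =\ \frac{q^3}{512k^2}.\qquad∎$$

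Now fix a color $c$ as well. Condition (B) concerns a sum over neighbors. Its terms can be positively correlated, but only two of them move at a time.

**Lemma 4.3.** *Condition (B) fails with probability at most $\exp(-q^3/(64k^2))$.*

*Proof.* For $i\le j$, let $X_i$ equal $(1+\delta_i)W_{u_i}(c)$ until $e_i$ arrives, and keep the value $(1+\delta_i)W^{e_i}_{u_i}(c)$ from then on. The final sum of the $X_i$ is the left-hand side of (B). By (3) and Observation 3.1, their initial sum is at most $\mu:=j+q/2$, and none ever exceeds $B:=2k/q$. Take $s:=j+q$ in Lemma 2.1, so that $\lambda>0$. We claim that
$$\Psi:=\prod_{i\le j}\sqrt{1+\lambda X_i}$$
is a supermartingale.

An arriving edge can change $X_i$ only if it contains $u_i$, which happens for at most two indices. Suppose there are two, $h$ and $i$, and mark the new values by primes. Given the past, Cauchy–Schwarz and Observation 3.1 yield
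$$\mathbb E\sqrt{(1+\lambda X_h')(1+\lambda X_i')}\ \le\ \sqrt{\mathbb E[1+\lambda X_h']\cdot\mathbb E[1+\lambda X_i']}\ =\ \sqrt{(1+\lambda X_h)(1+\lambda X_i)}.$$
If there is only one such index, the same holds with the other factor replaced by $1$. This proves the claim.

Initially $\Psi\le\exp(\lambda\mu/2)$, so Lemma 2.1 applies to the final values, with $(s-\mu)^2/(8Bk)=q^3/(64k^2)$. ∎

### 4.3 Conclusion of the Analysis

**Theorem 4.4.** *Let $q:=\lceil32\,\Delta^{2/3}\ln^{1/3}n\rceil$. On any simple $n$-vertex graph of maximum degree $\Delta$ and any fixed arrival order, Algorithm 1 properly colors all edges with $\Delta+2q$ colors, with probability at least $1-n^{-12}$.*

*Proof.* If $k>2\Delta$, then every arriving edge has a color free at both ends, and the algorithm cannot fail. So assume $k\le2\Delta$, which gives
$$\frac{q^3}{512k^2}\ \ge\ \frac{32^3\Delta^2\ln n}{2048\Delta^2}\ =\ 16\ln n.$$
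Lemma 4.1 lists at most $n\Delta(k+1)\le2n^3\le n^4$ conditions. By Lemmas 4.2 and 4.3, each fails with probability at most $n^{-16}$. So with probability at least $1-n^{-12}$ they all hold, every edge is safe, and Algorithm 1 colors the whole graph. ∎

## APPENDIX

## A Online List Edge Coloring and Online Matching

### A.1 List Edge Coloring

Suppose now that each edge $e$ arrives with a list $L(e)$ of permitted colors, also fixed in advance by the adversary. The following sharpens [BSVW24b, Theorem 1.4], an online counterpart of Kahn's theorem [Kah96].

**Theorem A.1.** *Let $q$ be as in Theorem 4.4. If every list has at least $k=\Delta+2q$ colors, then a proper coloring from the lists can be computed online with probability at least $1-n^{-12}$.*

*Proof.* Trim each list to exactly $k$ colors. In Algorithm 1, restrict the sum defining $Z_e$ to $L(e)$, and set $p_e(c):=0$ for $c\notin L(e)$. The analysis changes in three places.

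- For $c\notin L(e)$, identity (1) holds with "$\ge$", which is the direction used in Lemma 4.1.
- In Lemma 4.2, let $c$ range over the union of all lists, and set $X_c:=0$ for $c\notin L(e_j)$. These colors have $a_c=1$, and $\Phi$ still starts at $(1+\lambda)^k$.
- For $c\notin L(e_j)$, inequality (2) already follows from Observation 3.1. So (B) is needed only for the $k$ colors of $L(e_j)$, and the union bound is unchanged. ∎

### A.2 Online Matching

The matching theorem [BSVW24b, Theorem 1.3] matches each edge with probability at least $1/(\Delta+O(\Delta^{3/4}\log^{1/2}\Delta))$, a bound independent of $n$. The argument of Lemma 4.3 improves this for essentially the same algorithm.

**Theorem A.2.** *For known maximum degree $\Delta\ge2$, there is an online matching algorithm that matches every edge with probability at least $1/(\Delta+O(\Delta^{2/3}\log^{1/3}\Delta))$.*

*Proof.* Let $q:=4\Delta^{2/3}\ln^{1/3}\Delta$ and $k:=\Delta+2q$. For bounded $\Delta$, output a uniformly random one of the $2\Delta-1$ greedy color classes. We may thus assume that $k\le2\Delta$ and $q^2\ge8(k+1)$.

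Keep one weight $W_v$ per vertex, initially $1$. When $e=uv$ arrives, let $p:=W_uW_v/k$. Skip $e$ if some endpoint has weight above $(1-p)k/q$. Otherwise $p<1$, and we match $e$ with probability $p$. If $e$ is matched, we set both weights to $0$; if not, we divide both by $1-p$.

The output is a matching, no weight exceeds $k/q$, and each step preserves the conditional expectation of each weight. No edge before $e$ contains both $u$ and $v$, so $\mathbb E[W_u^eW_v^e]=1$. Hence
$$\Pr[e\text{ is matched}]\ \ge\ \frac1k\Big(1-\frac{k^2}{q^2}\Pr[e\text{ is skipped}]\Big).$$

Suppose that $e=e_j$ is skipped on account of $v$, and let $S:=\sum_{i\le j}W^{e_i}_{u_i}$. Then $W_v^e>0$, and telescoping as in Lemma 4.1 gives
$$\frac qk\ >\ \frac{1-p}{W_v^e}\ \ge\ 1-\frac Sk,$$
so $S>\Delta+q$. The proof of Lemma 4.3 applies to $S$, with $\delta_i=0$, $\mu=\Delta$, $s=\Delta+q$ and $B=k/q$. It gives $\Pr[S>\Delta+q]\le\exp(-q^3/(8k^2))\le\Delta^{-2}$. Accounting for both endpoints, $e$ is matched with probability at least $(1-8/q^2)/k\ge1/(k+1)$. ∎
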